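\documentclass[aps,pra,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Anomalous diffusion and steady states of lattice bosons in an optical cavity beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting lattice bosons in a transversely pumped bad cavity, where the only dissipative process is dephasing of the even-odd imbalance. Anomalous diffusion has been predicted for this system from a factorized classical rate equation. We prove it for the quantum master equation itself, on every finite connected bipartite lattice with equal sublattices. The number variance of each site obeys matching upper and lower bounds proportional to $t^{1/2}$ until it saturates, and the entropy on $K$ sites grows as $\frac{K-1}{4}\ln t$ with a bounded error. The bounds are uniform in the filling at bounded Josephson energy, and hold for all but finitely many ratios of cavity-mediated to on-site interactions. We also find all steady states once the atom number exceeds an explicit threshold. They are spanned by the lattice symmetries that preserve the sublattices, so the infinite-temperature state is unique exactly when there are no such symmetries. Finally, we show that independent normal diffusion of the sites, predicted for a fine-tuned coupling, cannot persist at large filling on a fixed lattice of more than two sites.
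\end{abstract}

\maketitle

\section{Introduction}

An optical resonator adds two ingredients to the Bose-Hubbard (BH) model: an infinite-range interaction carried by the cavity photons, and dissipation as these photons escape. In experiments with a transverse pump \cite{Klinder,Landig}, both act through one collective variable, the population imbalance between even and odd sites.

Interactions can slow down dissipative heating dramatically. For independent dephasing on every site, Poletti \emph{et al.}\ predicted anomalous diffusion in the space of atomic configurations \cite{Poletti2012,Poletti2013}, and the associated slow loss of coherence has been observed \cite{Bouganne}. Rodr\'iguez Chiacchio and Nunnenkamp \cite{RCN} carried this analysis over to the cavity. They concluded that the atoms approach a unique infinite-temperature state, with number fluctuations that grow as $t^{1/2}$ in general and linearly at one fine-tuned coupling. Their growth laws rest on second-order perturbation theory in the hopping, the neglect of most coherences, and a Gutzwiller ansatz.

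Neglecting coherences is delicate here, because collective dephasing does not act between configurations of equal imbalance. Simulations have since shown that such coherences are long lived \cite{Halati2025}. The steady state is subtle as well. Noninteracting atoms have many conserved quantities, and perturbative and numerical results for open chains indicate that interactions remove them \cite{Halati2020,Halati2022}. It is not obvious what survives on a general lattice: qubit networks under global control, for instance, can have symmetries that do not come from their geometry \cite{Gargiulo}. To our knowledge, neither the growth law nor the set of steady states has been established for the interacting master equation.

In this paper we establish both, with no approximation beyond the master equation introduced in Sec.~\ref{Mod}. In Sec.~\ref{Freq} we show that the single dissipative channel controls tunneling at each transition frequency separately, and that bonds of equal frequency can be disentangled in a bounded number of steps. This yields all steady states at large atom number (Sec.~\ref{SS}). In Sec.~\ref{AD} we prove our main result, Eqs.~\eqref{main1} and \eqref{main2}, by combining a Lyapunov operator (Sec.~\ref{Up}) with an entropy argument (Sec.~\ref{Low}). The fine-tuned coupling is discussed in Sec.~\ref{FT}, and Sec.~\ref{Conc} contains our conclusions.

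\section{Model}
\label{Mod}

We consider $N$ bosons on a connected bipartite lattice with $K\geq2$ sites and $B$ bonds, at filling $f=N/K\geq1$. Let $s_i=+1$ on even sites and $s_i=-1$ on odd sites, so that the imbalance is $\hat\Phi=\sum_is_i\hat n_i$. Eliminating a fast cavity gives \cite{RCN} ($\hbar=1$)
\begin{equation}
\label{ME}
\partial_t\hat\rho=\mathcal L\hat\rho=-i[\hat H_0+\hat H_J,\hat\rho]-\frac{\gamma}{2}[\hat\Phi,[\hat\Phi,\hat\rho]],
\end{equation}
with
\begin{align}
\hat H_0&=\frac U2\sum_i\hat n_i(\hat n_i-1)-\frac{U_l}{K}\hat\Phi^2,\\
\hat H_J&=-J\sum_{(e,o)}\big(\hat b_e^\dagger\hat b_o+\hat b_o^\dagger\hat b_e\big).
\end{align}
The last sum runs over bonds, with $e$ even and $o$ odd. We take $J,U,\gamma>0$ and any real $U_l$. In the derivations we set $U=1$.

For a bond $b=(e,o)$, let $v_b$ be the vector with entries $+1$ at $e$, $-1$ at $o$ and zero elsewhere. Then $v_b\cdot v_b=2$ and $v_b\cdot v_c\in\{0,1\}$ for $c\neq b$. The operator $\hat t_b=\hat b_e^\dagger\hat b_o/f$ acts on a configuration $n=(n_1,\dots,n_K)$ as
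\begin{equation}
\hat t_b\ket n=\alpha_b(n)\ket{n+v_b},\quad
\alpha_b(n)=\frac{\sqrt{(n_e+1)n_o}}{f}\leq K.
\end{equation}
We sort the hops by the difference $w_b(n)=v_b\cdot n=n_e-n_o$,
\begin{equation}
\hat T_w=\sum_b\hat t_b\,\delta_{w_b(\hat n),w},\qquad \hat T=\sum_w\hat T_w .
\end{equation}
Thus $\hat H_J=-h(\hat T+\hat T^\dagger)$, where $h=Jf$ is the Josephson energy. Acting on a configuration of imbalance $\phi$, $\hat T_w$ changes $\hat H_0$ by
\begin{equation}
\label{omega}
\omega_{w\phi}=w+1-\frac{4U_l}{K}(\phi+1).
\end{equation}
The rate equation of Ref.~\cite{RCN} uses $(1-4U_l/K)(w+1)$ instead. For $U_l\neq0$ the two agree only when $\phi=w$, as is the case for two sites.

We fix an arbitrary $h_0$ and assume $h\leq h_0$. The notation $a\lesssim a'$ or $a=O(a')$ means $|a|\leq Ca'$, where $C$ may depend on the lattice, $U_l$, $\gamma$ and $h_0$, but never on $N$, $J$ or $t$. The Hilbert-Schmidt norm is $\|\cdot\|_2$, and $S(\hat\rho)=-\Tr\hat\rho\ln\hat\rho$.

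\section{Frequency-resolved tunneling}
\label{Freq}

\subsection{Dissipation over a finite time}

At a given instant, the dissipator ignores every operator that commutes with $\hat\Phi$. We therefore follow it over a finite time, as in space-time approaches to hypocoercivity \cite{LiLu}.

Let $\Lambda=e^{4\pi\mathcal L}$ and take any operator $\hat X$ with $\|\hat X\|_2=1$. Denoting by $\hat\Pi_\phi$ the eigenprojectors of $\hat\Phi$, we define
\begin{equation}
D=1-\|\Lambda\hat X\|_2^2,\quad
\hat Z=\sum_\phi\hat\Pi_\phi\hat X\hat\Pi_\phi,\quad
\hat C_w=[\hat T_w,\hat Z].
\end{equation}
We will show that
\begin{equation}
\label{hypo}
\|\hat X-\hat Z\|_2^2\lesssim\sqrt D,\qquad
\mathcal E\equiv\sum_{w,\phi}\frac{\|\hat C_w\hat\Pi_\phi\|_2^2}{1+\omega_{w\phi}^2}\lesssim\frac{D}{h^2}.
\end{equation}

Write $e^{t\mathcal L}\hat X$, in the interaction picture of $\hat H_0$, as $\sum_j\hat X_j(t)$ with $[\hat\Phi,\hat X_j]=j\hat X_j$. Equation \eqref{ME} becomes
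\begin{equation}
\label{comp}
\partial_t\hat X_j=-\frac{\gamma j^2}{2}\hat X_j+ih[\hat T(t),\hat X_{j-2}]+ih[\hat T^\dagger(t),\hat X_{j+2}].
\end{equation}
Only the first term changes the total norm, so
\begin{equation}
\label{diss}
D=\gamma\int_0^{4\pi}dt\sum_jj^2\|\hat X_j(t)\|_2^2 .
\end{equation}
Equation \eqref{comp} for $j=0$ then gives $\|\hat X_0(t)-\hat Z\|_2\lesssim\sqrt D$ on $[0,4\pi]$. At some time in this interval $\sum_{j\neq0}\|\hat X_j\|_2^2\lesssim D$, while the total squared norm is at least $1-D$. Hence $1-\|\hat Z\|_2^2\lesssim\sqrt D$, which is the first bound.

For the second bound we use \eqref{comp} with $j=2$,
\begin{equation}
\label{j2}
ih\sum_{w,\phi}e^{i\omega_{w\phi}t}\hat C_w\hat\Pi_\phi=ih[\hat T(t),\hat Z]=\partial_t\hat X_2+\hat E,
\end{equation}
where
$\hat E=2\gamma\hat X_2-ih[\hat T^\dagger(t),\hat X_4]-ih[\hat T(t),\hat X_0-\hat Z]$
obeys $\int_0^{4\pi}\|\hat E\|_2^2\,dt\lesssim D$. We integrate the scalar product of \eqref{j2} with
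\begin{equation}
\hat\Theta(t)=\Big(1-\cos\frac t2\Big)\sum_{w,\phi}\frac{e^{i\omega_{w\phi}t}\,\hat C_w\hat\Pi_\phi}{1+\omega_{w\phi}^2}
\end{equation}
over $[0,4\pi]$. Different $\phi$ are orthogonal, and at fixed $\phi$ the frequencies differ by nonzero integers. The left side therefore has modulus $4\pi h\mathcal E$. The same orthogonality gives $\int(\|\hat\Theta\|_2^2+\|\partial_t\hat\Theta\|_2^2)\,dt\lesssim\mathcal E$. Since $\hat\Theta$ vanishes at both ends, an integration by parts bounds the right side by $O(\sqrt{D\mathcal E})$. This proves \eqref{hypo}.

For $\hat X=\sqrt{\hat\rho}$, the quantity $D$ is bounded by the entropy production. Dephasing alone is a Gaussian average of conjugations by $e^{i\theta\hat\Phi}$. By the Trotter formula, $e^{t\mathcal L}$ is then an average $\mathbb E$ of conjugations by unitaries $\hat u$. The relative entropy satisfies $S(\hat\rho\|\hat\rho')\geq\|\sqrt{\hat\rho}-\sqrt{\hat\rho'}\|_2^2$ for any two states \cite{CarlenLieb}, so
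\begin{align}
S(\Lambda\hat\rho)-S(\hat\rho)&=\mathbb E\,S(\hat u\hat\rho\hat u^\dagger\|\Lambda\hat\rho)
\geq\mathbb E\,\|\hat u\hat X\hat u^\dagger-\sqrt{\Lambda\hat\rho}\|_2^2\nonumber\\
&\geq\mathbb E\,\|\hat u\hat X\hat u^\dagger-\Lambda\hat X\|_2^2=D.
\label{ent}
\end{align}
The second line uses the fact that the mean minimizes the mean square distance. This argument applies to a time step of any length.

\subsection{Degenerate bonds}

The operator $\hat T_w$ addresses a single bond only if no other bond has the same occupation difference. Fix a bond $b$. We say that $c\neq b$ is \emph{tied} at $n$ if $w_c(n)=w_b(n)$. A step $m\to m'=m+v_b$ is \emph{isolated} if no bond is tied at $m$ or at $m'$. With $w=w_b(m)$,
\begin{equation}
\label{tri}
\hat T_w\ket m=\alpha_b(m)\ket{m'}+\sum_{c\ \text{tied at}\ m}\alpha_c(m)\ket{m+v_c}.
\end{equation}
For an isolated step the sum is absent, and in addition $\hat T_w^\dagger\ket{m'}=\alpha_b(m)\ket m$.

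Equation \eqref{tri} is triangular with respect to the \emph{level}
\begin{equation}
k(n)=\sum_{c\neq b}\big\{1+\operatorname{sgn}[w_b(n)-w_c(n)]\big\},
\end{equation}
an integer between $0$ and $2(B-1)$. Precisely,
\begin{align}
k(m)&\leq k(m'),&&\text{strictly unless isolated},\label{lev1}\\
k(m+v_c)&\leq k(m')-2,&&\text{if $c$ is tied at $m$}.\label{lev2}
\end{align}
To see \eqref{lev1}, note that the step raises each $w_b-w_c$ by $2-v_b\cdot v_c\geq1$. For \eqref{lev2}, going from $m'$ to $m+v_c$ changes $w_b-w_{c'}$ by
\begin{equation}
v_b\cdot v_c+v_b\cdot v_{c'}-v_c\cdot v_{c'}-2\leq0
\end{equation}
for every $c'\neq b$. For $c'=c$ it turns a positive value into a negative one.

\section{Steady states $N\geq3BK^4$}
\label{SS}

Let $\mathcal G$ be the group of site permutations that preserve the set of bonds and each sublattice. The corresponding unitaries $\hat\tau$ commute with $\hat H_0$, $\hat\Phi$ and all $\hat T_w$. They are strong symmetries \cite{Buca,Albert}, so each $\hat\tau$ is both stationary and conserved. We now show that they exhaust the stationary operators. For $N\geq3BK^4$, all $J,U,\gamma>0$ and all $U_l$,
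\begin{equation}
\label{ker}
\ker\mathcal L=\operatorname{span}\{\hat\tau:\tau\in\mathcal G\},\qquad\dim\ker\mathcal L=|\mathcal G|,
\end{equation}
and every initial state converges to its orthogonal projection on this space.

Let $\hat X$ be an eigenoperator of $\mathcal L$ whose eigenvalue has zero real part. Then $D=0$ for both $\hat X$ and $\hat X^\dagger$. By \eqref{hypo}, $\hat X$ commutes with the algebra $\mathcal A$ generated by $\openone$ and all $\hat T_w$, $\hat T_w^\dagger$. We will find a configuration $m^*$ for which $\mathcal A\ket{m^*}$ is the whole Hilbert space, and then compute $\hat X\ket{m^*}$.

Set $r_0=4KB$. Place $(r_0+1)Ka$ atoms on the $a$th even site and $(r_0+1)a$ atoms on the $a$th odd site, for $a=1,2,\dots$. This uses fewer than $(r_0+1)K^3/2\leq3BK^4$ atoms. Adding the rest to the last even site defines $m^*$. Its occupations are positive and distinct within each sublattice, and the numbers $w_b(m^*)$ differ pairwise by more than $r_0$.

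Consequently there are no ties in the ball $\|m-m^*\|_1\leq r_0$. Any $m$ in this ball can be joined to $m^*$ without leaving it, by carrying surplus atoms one at a time to sites with a deficit. All these steps are isolated, so $\ket m\in\mathcal A\ket{m^*}$.

Now take any configuration $n$, a bond $b=(e,o)$ and an integer $L\leq n_e$. Solving \eqref{tri} for $\ket{m'}$ and iterating $L$ times expresses $\ket n$ as a sum of vectors in spaces $\mathcal A\ket m$. Each $m$ equals $n-Lv_b$ plus some stray hops $v_c$. These never remove atoms from $e$, so the iteration can always proceed. By \eqref{lev1} and \eqref{lev2}, each $m$ contains at most $B-1$ stray hops, however large $L$ is. Exchanging the sublattices replaces the $\hat T_w$ by their adjoints and gives the same statement for transfers from $o$ to $e$.

Without stray hops, $2(K-1)$ transfers along a spanning tree turn $n$ into $m^*$: collect all atoms at the root and then redistribute them. We carry out this same list of transfers, replacing $L$ by $\min(L,n_i)$ if the source site $i$ runs short. Such a truncated transfer does not increase the $\|\cdot\|_1$ distance between two configurations, and its stray hops add at most $2(B-1)$. Every resulting configuration thus lies within distance $r_0$ of $m^*$. We conclude that $\ket n\in\mathcal A\ket{m^*}$.

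It remains to find $\hat X\ket{m^*}$. For $w=w_b(m^*)$, the vector $\ket{m^*}$ belongs to the eigenspace of $\hat T_w^\dagger\hat T_w$ with eigenvalue $\alpha_b(m^*)^2>0$, and so does $\hat X\ket{m^*}$. Suppose that $\langle n|\hat X\ket{m^*}\neq0$. Then $\hat T_w\ket n\neq0$, so some bond $c$ has $w_c(n)=w_b(m^*)$. This holds for all $b$, which makes $b\mapsto c$ a permutation of the bonds. In particular the steps from $n$ are isolated, and $\ket n$ is an eigenvector of $\hat T_w^\dagger\hat T_w$ with eigenvalue $\alpha_c(n)^2$. Therefore $\alpha_c(n)=\alpha_b(m^*)$.

The numbers $n_e-n_o$ and $(n_e+1)n_o>0$ determine $n_e$ and $n_o$. Hence bond $c$ carries the same two occupations in $n$ as bond $b$ does in $m^*$. Since the occupations of $m^*$ label the sites of each sublattice, $n=\tau m^*$ for some $\tau\in\mathcal G$.

We have shown that $\hat X\ket{m^*}=\sum_\tau c_\tau\hat\tau\ket{m^*}$. The operator $\hat X-\sum_\tau c_\tau\hat\tau$ commutes with $\mathcal A$ and annihilates $\ket{m^*}$, so it vanishes. The vectors $\hat\tau\ket{m^*}$ are orthogonal, which gives the dimension in \eqref{ker}. All nonzero eigenvalues of $\mathcal L$ have negative real part, and the contraction $e^{t\mathcal L}$ therefore converges. Conservation of the $\Tr(\hat\tau\hat\rho)$ identifies the limit as the orthogonal projection.

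For these atom numbers, the uniqueness stated in Ref.~\cite{RCN} holds exactly when $\mathcal G$ is trivial. An example is the open chain of even length, in agreement with the numerical evidence at small $N$ in Ref.~\cite{Halati2022}. A uniform Mott state relaxes to the completely mixed state of the $\mathcal G$-invariant subspace. Some condition on $N$ is necessary. For one atom on an open chain of four sites, $\hat H_J^2$ is an additional stationary operator.

\section{Anomalous diffusion $Jf\lesssim U$}
\label{AD}

From now on the two sublattices have equal size. The deviations $x_i=n_i-f$ form a vector in the space $V=\{x:\sum_ix_i=0\}$ of dimension $d=K-1$. Up to a constant, $\hat H_0=\frac U2q(\hat x,\hat x)$ with
\begin{equation}
q(x,y)=x\cdot y-\frac{2U_l}{KU}(s\cdot x)(s\cdot y).
\end{equation}
Let $\mathcal V$ be the set of nonzero vectors $\pm v_b$ and $\pm v_b\pm v_c$. We call $U_l/U$ \emph{resonant} if $q$ is degenerate on a subspace $Y$ spanned by elements of $\mathcal V$. Equivalently,
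\begin{equation}
\label{res}
\frac{U_l}{U}=\frac{K}{2|s_Y|^2}
\end{equation}
for one of these subspaces, where $s_Y$ is the Euclidean projection of $s$ on $Y$. There are finitely many resonant values. None lies below $1/2$, because $|s_Y|^2\leq K$. A single bond gives $U_l=KU/4$, the fine-tuned point of Ref.~\cite{RCN}.

Our main result concerns the variances $\sigma_i^2=\langle\hat n_i^2\rangle-\langle\hat n_i\rangle^2$ and the entropy. Define the width
\begin{equation}
\ell(t)=\min\bigg\{\Big(1+\frac{\gamma J^2f^2t}{U^2}\Big)^{1/4},\,f\bigg\}.
\end{equation}
Let $U_l/U$ be nonresonant and $0<Jf\leq h_0U$. Let the initial state obey $\langle|\hat x|^4\rangle\leq a_0$, as the Mott state does with $a_0=0$. Then, for every site $i$ and all $t\geq0$,
\begin{gather}
C^{-1}\ell(t)^2\leq1+\sigma_i^2(t)\leq C\,\ell(t)^2,\label{main1}\\
\big|S(t)-(K-1)\ln\ell(t)\big|\leq C.\label{main2}
\end{gather}
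The constant $C$ depends only on the lattice, $U_l/U$, $\gamma/U$, $h_0$ and $a_0$. The number $h_0$ need not be small.

\subsection{Upper bound}
\label{Up}

We construct an operator comparable to $|\hat x|^4$ whose time derivative is bounded. The oscillating parts of the derivative will be removed by correctors, as is done for classical oscillator and rotor chains \cite{Hairer,Cuneo}. This requires dividing by the frequencies $\omega_v(x)=q(v,x)$. We therefore start from a function that is constant along $v$ wherever $\omega_v$ is small, an idea borrowed from $N$-body scattering theory \cite{Graf,Yafaev}.

Call the $q$-orthogonal complement $F\subset V$ of one of the subspaces $Y$ a \emph{flat}. Nonresonance gives $V=Y\oplus F$, and we let $P_F$ project on $F$ along $Y$. Intersections of flats are flats. The $v_b$ span $V$, so $q$ is nondegenerate on $V$, and $F'\subset F$ implies $P_{F'}P_F=P_{F'}$.

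We claim that there is a smooth positive function $W$ on $V\setminus\{0\}$, homogeneous of degree four, with $W(x)=W(P_Fx)$ near every nonzero point of every flat $F$. Start from $|x|^4$ and treat the nonzero flats in order of increasing dimension. When $F$ is reached, consider $\Delta(x)=W(P_Fx)-W(x)$. For any earlier flat $F'$, $\Delta$ vanishes near the nonzero points of $F\cap F'$, because this intersection has already been treated. On the unit sphere, $F'\cap\operatorname{supp}\Delta$ is thus a compact set disjoint from $F$.

Choose a smooth cutoff $0\leq\chi\leq1$, homogeneous of degree zero, that equals one near $F$ and vanishes near $Y$ and near these compact sets. Replacing $W$ by $W+\chi\Delta$ gives the required property for $F$. It preserves smoothness and positivity, and changes nothing near earlier flats. This proves the claim.

Finally, we compose $W$ with a smooth nonnegative function that vanishes below $1$ and is the identity above $2$. Then $W$ is smooth on $V$, and $1+W$ is comparable to $1+|x|^4$. The flats $\{\omega_v=0\}$ provide an $\epsilon>0$ such that, for all $v\in\mathcal V$,
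\begin{equation}
\label{adapt}
\partial_vW(x)=0\quad\text{whenever}\quad|\omega_v(x)|\leq\epsilon(1+|x|).
\end{equation}

We now pass to operators. If $\hat O$ shifts configurations by a fixed vector $v$, we write $g\star\hat O$ for the operator with matrix elements $g(x+v/2)\langle n+v|\hat O\ket n$. Because $\hat H_0$ is quadratic,
\begin{equation}
\label{mid}
[\hat H_0,g\star\hat O]=(\omega_vg)\star\hat O.
\end{equation}
Let $\mu,\nu$ label directed bonds, so that $\hat t_\mu$ is $\hat t_b$ or $\hat t_b^\dagger$, with shift $v_\mu=\pm v_b$, frequency $\omega_\mu$ and directional derivative $\partial_\mu$. We define
\begin{equation}
g_\mu(x)=-\frac{W(x+\frac{v_\mu}2)-W(x-\frac{v_\mu}2)}{\omega_\mu(x)+2i\gamma},\qquad
\bar g_\mu=-\frac{\partial_\mu W}{\omega_\mu}.
\end{equation}
A smooth function has \emph{order} $a$ if its $j$th derivatives are $O((1+|x|)^{a-j})$ for each $j\geq0$. By \eqref{adapt}, $g_\mu$ and $\bar g_\mu$ have order two, and $g_\mu-\bar g_\mu$ has order one.

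Let $\hat W=W(\hat x)$ and $\hat W_1=h\sum_\mu g_\mu\star\hat t_\mu$. In the Heisenberg generator $\mathcal L^\dagger$, the terms from $\hat H_0$ and from dephasing multiply $g_\mu$ by $i\omega_\mu-2\gamma$. This cancels $\mathcal L^\dagger\hat W$ exactly, and leaves
\begin{equation}
\mathcal L^\dagger(\hat W+\hat W_1)=-ih^2\sum_{\mu,\nu}[\hat t_\nu,g_\mu\star\hat t_\mu].
\end{equation}
Each commutator equals
\begin{equation}
g_\mu(\cdot-\tfrac{v_\nu}2)\star(\hat t_\nu\hat t_\mu)-g_\mu(\cdot+\tfrac{v_\nu}2)\star(\hat t_\mu\hat t_\nu).
\end{equation}
We split the products into anticommutators and commutators. A commutator of one-body operators is a one-body operator, so $\|[\hat t_\mu,\hat t_\nu]\|\lesssim1/f$, while $1+|x|\lesssim f$ on all configurations. Expanding $g_\mu$ and symmetrizing in $\mu,\nu$, we obtain
\begin{align}
\mathcal L^\dagger(\hat W+\hat W_1)=\frac{ih^2}{2}\sum_{\mu,\nu}\Big(&\tfrac12A_{\mu\nu}\star\{\hat t_\mu,\hat t_\nu\}\nonumber\\
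&+Q_{\mu\nu}\star[\hat t_\mu,\hat t_\nu]\Big)+O(h^2)
\label{second}
\end{align}
in operator norm. Here $A_{\mu\nu}=\partial_\nu\bar g_\mu+\partial_\mu\bar g_\nu$ has order one and $Q_{\mu\nu}=\bar g_\mu-\bar g_\nu$ has order two. This sum contains the coherences that the cavity does not damp.

Both coefficients vanish on resonance. To see this, let $v=v_\mu+v_\nu$. If $v=0$, then $\bar g_\nu=\bar g_\mu$ and $\partial_\nu=-\partial_\mu$, so they vanish identically. Otherwise, take a point with $\omega_v=0$, i.e., $\omega_\nu=-\omega_\mu$. If $\omega_\mu=0$ there, both $\bar g_\mu$ and $\bar g_\nu$ vanish nearby. If not, \eqref{adapt} gives $\psi\equiv\partial_\mu W=-\partial_\nu W$ and $\partial_v\psi=0$ nearby, and at that point
\begin{align}
Q_{\mu\nu}&=-\psi\Big(\frac1{\omega_\mu}+\frac1{\omega_\nu}\Big)=0,\\
A_{\mu\nu}&=-\frac{\partial_v\psi}{\omega_\mu}+\psi\,q(v_\mu,v_\nu)\Big(\frac1{\omega_\mu^2}-\frac1{\omega_\nu^2}\Big)=0.
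\end{align}
By the mean value theorem, $|A_{\mu\nu}|\lesssim|\omega_v|$ and $|Q_{\mu\nu}|\lesssim(1+|x|)|\omega_v|$.

The second corrector,
\begin{equation}
\hat W_2=-\frac{h^2}{2}\sum_{\mu,\nu}\Big(\frac{A_{\mu\nu}}{2\omega_v}\star\{\hat t_\mu,\hat t_\nu\}+\frac{Q_{\mu\nu}}{\omega_v}\star[\hat t_\mu,\hat t_\nu]\Big),
\end{equation}
with the quotients set to zero where $\omega_v=0$, therefore has norm $O(h^2)$. By \eqref{mid}, $i[\hat H_0,\hat W_2]$ cancels the sum in \eqref{second}. The rest of $\mathcal L^\dagger\hat W_2$ is $O(h^2)$, since $\|\hat H_J\|\lesssim1$ and each term changes $\hat\Phi$ by at most four. Thus
\begin{equation}
\|\mathcal L^\dagger(\hat W+\hat W_1+\hat W_2)\|\lesssim h^2.
\end{equation}
Integrating in time and using $|\langle\hat W_1\rangle|\lesssim1+\langle|\hat x|^2\rangle$, we find
\begin{equation}
\label{fourth}
\langle|\hat x|^4\rangle_t\lesssim1+\langle|\hat x|^4\rangle_0+h^2t
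\end{equation}
for every initial state. From here on, constants may also depend on $a_0$. Together with $|x|\lesssim f$, Eq.~\eqref{fourth} gives the upper bound in \eqref{main1}.

An integer random variable of variance $\sigma^2$ has entropy at most $\frac12\ln[2\pi e(\sigma^2+\frac1{12})]$ \cite{Cover}. Moreover, $S$ is at most the Shannon entropy of the configuration, which is fixed by any $d$ occupations. For any site $j_0$, therefore,
\begin{equation}
\label{maxent}
S(t)\leq\frac12\sum_{j\neq j_0}\ln\big[2\pi e(1+\sigma_j^2)\big]\leq d\ln\ell(t)+C_0 ,
\end{equation}
with a constant $C_0$.

\subsection{Lower bound}
\label{Low}

We must now exclude that interference between bonds slows down the spreading. Following Nash's strategy for parabolic equations \cite{Nash}, we play moments against entropy (see Ref.~\cite{KT} for Nash inequalities for quantum semigroups). The key step is to show that a state which produces little entropy has little weight in large eigenvalues.

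For an arbitrary state $\hat\rho$, let $R^2=\langle1+|\hat x|^2\rangle$, and let $D$, $\hat Z$ and $\hat C_w$ refer to $\hat X=\sqrt{\hat\rho}$. We claim that, for every integer $L\geq1$,
\begin{equation}
\label{tail}
\Tr\Big(\hat\rho-\frac{M}{L^d}\Big)_+\lesssim\Big(L\delta+\frac{R^2}{f^2}\Big)^{1/2},\quad
\delta=\frac{R\sqrt D}{h}+\frac1f,
\end{equation}
where $M=B^B$ and $(\cdot)_+$ denotes the positive part.

Define $r(n)=\|\hat Z\ket n\|$ and $p(n)=r(n)^2\leq\langle n|\hat\rho\ket n$. We first show that $p$ varies slowly. For a step $m\to m'=m+v_b$ with $w=w_b(m)$, set
\begin{equation}
\eta_b(m)=\|\hat C_w\ket m\|+\|\hat C_w^\dagger\ket{m'}\|.
\end{equation}
The frequency \eqref{omega} of this step is $O(1+|x|)$. By \eqref{hypo} and the Cauchy-Schwarz inequality,
\begin{equation}
\label{eta}
\sum_m\eta_b(m)\,[r(m)+r(m')]\lesssim R\sqrt{\mathcal E}\lesssim\delta.
\end{equation}
For an isolated step, direct evaluation gives
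\begin{align}
\alpha_b(m)[p(m)-p(m')]={}&\langle m'|\hat Z\hat C_w\ket m\nonumber\\
&+\langle m|\hat Z\hat C_w^\dagger\ket{m'}^*,
\label{kato}
\end{align}
which is bounded by $\eta_b(m)[r(m)+r(m')]$. For any step with $\alpha_b(m)\geq\frac12$, we apply $\hat Z$ to \eqref{tri}, take norms and multiply by $r(m')$. This yields
\begin{equation}
\label{push}
p(m')\lesssim p(m)+\sum_{c\ \text{tied at}\ m}p(m+v_c)+\eta_b(m)r(m').
\end{equation}

To avoid small amplitudes, let $\zeta$ be a cutoff equal to $1$ for $|x|\leq f/4$, equal to $0$ for $|x|\geq f/2$, and linear in $|x|$ in between. If $\zeta(m')\neq0$, then $m$ is a configuration and $\alpha_b(m)\geq\frac12$. We put $\tilde p=\zeta p$, extended by zero to all integer vectors with sum $N$. By Chebyshev's inequality, $\|p-\tilde p\|_1\lesssim R^2/f^2$. Since $\zeta$ changes by $O(1/f)$ in one step, \eqref{eta} and \eqref{kato} give
\begin{equation}
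\label{iso}
\sum_{\text{isolated steps}}|\tilde p(m')-\tilde p(m)|\lesssim\delta.
\end{equation}
Likewise, \eqref{push} holds for $\tilde p$ on all steps, with its last term replaced by errors whose sum is $O(\delta)$.

Call $m'$ an \emph{entry} for $b$ if the step $m'-v_b\to m'$ is not isolated. Let $E_k$ be the sum of $\tilde p$ over entries of level $k$. By \eqref{lev1}, a line parallel to $v_b$ contains at most one entry of each level. Walking backwards along such a line, $\tilde p(n)$ is at most the variation of $\tilde p$ over the isolated steps of the line, plus its value at the last entry up to $n$, if there is one. That entry has level at most $k(n)$.

Now sum \eqref{push} for $\tilde p$ over the entries $m'$ of level $k$. By \eqref{lev1} and \eqref{lev2}, the points on the right have levels below $k$. The points $m$ lie on distinct lines, and so do the points $m+v_c$ for each fixed $c$. With \eqref{iso} we obtain $E_k\lesssim\delta+\sum_{j<k}E_j$. There are fewer than $2B$ levels, so
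\begin{equation}
\label{TV}
\sum_{\text{entries}}\tilde p\lesssim\delta,\qquad
\sum_n|\tilde p(n+v_b)-\tilde p(n)|\lesssim\delta.
\end{equation}
The second bound follows from the first and \eqref{iso}, because the total variation of a finitely supported sequence is twice its upward variation.

Let $\bar p$ be the average of $\tilde p$ over the $L^d$ translations $\sum_bj_bv_b$, with $0\leq j_b<L$ and $b$ in a spanning tree. Then
\begin{equation}
\label{smooth}
\bar p\leq L^{-d},\qquad\|p-\bar p\|_1\lesssim L\delta+R^2/f^2.
\end{equation}

A slowly varying $p$ could still belong to a pure state, so we must also control the coherences. Group the configurations into classes according to the set $\{w_b(n)\}_b$. The differences along the bonds and $N$ determine $n$, so each class has at most $M$ members. Let $\hat Z'$ be obtained from $\hat Z$ by deleting all elements between different classes.

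Suppose that $\zeta(n)\neq0$ and that $n$ is not an entry for any bond. For each $b$, with $m=n-v_b$ and $w=w_b(m)$,
\begin{equation}
\alpha_b(m)\hat Z\ket n=\hat T_w\hat Z\ket m-\hat C_w\ket m .
\end{equation}
The first term on the right contains only configurations in which some bond has the difference $w+2=w_b(n)$. The $B$ numbers $w_b(n)$ are distinct, so a configuration outside the class of $n$ lacks one of them. Hence $\|(\hat Z-\hat Z')\ket n\|\leq2\sum_b\eta_b(n-v_b)$. For every $n$, this norm is also at most $r(n)$. Using the product of the two bounds where both apply, and $p(n)$ elsewhere, \eqref{eta} and \eqref{TV} give
\begin{equation}
\label{off}
\|\hat Z-\hat Z'\|_2^2\lesssim\delta+R^2/f^2.
\end{equation}

A positive matrix of size at most $M$ is bounded by $M$ times its diagonal, so $\hat Z'^2\leq Mp(\hat n)$. Therefore
\begin{equation}
\hat\rho\leq\frac M{L^d}+M|p-\bar p|(\hat n)+|\hat\rho-\hat Z'^2|.
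\end{equation}
The last term has trace at most $2\|\hat X-\hat Z'\|_2$. We insert \eqref{hypo}, \eqref{smooth} and \eqref{off}, and use $\sqrt D\lesssim\delta$. Since the left side of \eqref{tail} is at most one, the claim follows.

We now apply \eqref{tail} along the evolution. Let $t^*$ be the first time at which $\ell=f$, and define the largest entropy deficit
\begin{equation}
\Gamma=\max_{t\leq t^*}\,[\,d\ln\ell(t)+C_0-S(t)\,].
\end{equation}
It is finite, and nonnegative by \eqref{maxent}. For $t\leq t^*$ we have $S(t)-S(t/2)\lesssim1+\Gamma$.

Suppose that $t\geq16\pi$ and $\gamma h^2t\geq1$. The interval $[t/2,t]$ contains at least $t/(16\pi)$ disjoint steps of length $4\pi$. By \eqref{ent}, one of them has $D\lesssim(1+\Gamma)/t$. At the start of that step $R\lesssim\ell(t)$ by \eqref{fourth}, and hence $\delta\lesssim\sqrt{1+\Gamma}/\ell(t)$. The function $\Tr(\hat\rho-\lambda)_+$ is convex and unitarily invariant, so it cannot increase in time. Thus, with $\ell=\ell(t)$,
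\begin{equation}
\label{tail2}
\Tr\Big(\hat\rho(t)-\frac M{L^d}\Big)_+\lesssim(1+\Gamma)^{1/4}\Big(\frac L\ell+\frac{\ell^2}{f^2}\Big)^{1/2}.
\end{equation}
For the remaining $t\leq t^*$ this is trivial, because then $\ell\lesssim1$.

Monotonicity also removes the term $\ell^2/f^2$. For $L\leq\ell$, we use \eqref{tail2} at the earlier time when the width equals $(L\ell^2)^{1/3}$. Since $\ell\leq f$, this gives
\begin{equation}
\label{tail3}
\Tr\Big(\hat\rho(t)-\frac M{L^d}\Big)_+\lesssim(1+\Gamma)^{1/4}\Big(\frac L\ell\Big)^{1/3},
\end{equation}
which is trivially true for $L>\ell$ as well.

Let $\lambda_0=\ell^{-d}$. Every eigenvalue $y$ of $\hat\rho$ satisfies $y\ln(y/\lambda_0)\leq y+\int_{\lambda_0}^1(y-\lambda)_+\,d\lambda/\lambda$. Summing over the eigenvalues,
\begin{equation}
d\ln\ell-S(t)\leq1+\int_{\lambda_0}^1\frac{d\lambda}{\lambda}\Tr(\hat\rho(t)-\lambda)_+.
\end{equation}
With $L=\lceil(M/\lambda)^{1/d}\rceil$, Eq.~\eqref{tail3} bounds the trace by a constant times $(1+\Gamma)^{1/4}(\lambda_0/\lambda)^{1/(3d)}$. The integral is therefore $O((1+\Gamma)^{1/4})$. Maximizing over $t$ gives $\Gamma\lesssim(1+\Gamma)^{1/4}$, and so $\Gamma\lesssim1$.

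This proves \eqref{main2} for $t\leq t^*$. It extends to later times by \eqref{maxent} and because $S$ does not decrease. Finally, take $j_0\neq i$ in \eqref{maxent}. The product of the $d$ factors $1+\sigma_j^2$ is $\gtrsim\ell^{2d}$, and each factor is $\lesssim\ell^2$. Hence $1+\sigma_i^2\gtrsim\ell^2$, which completes the proof of \eqref{main1}.

For $1\ll\ell\ll f$, the variance is thus of order $(Jf/U)\sqrt{\gamma t}$. This confirms the exponent, and the dependence on $J$ and $f$, predicted in Ref.~\cite{RCN}. Equation \eqref{main2} adds that the state becomes mixed along all $K-1$ directions of configuration space, although the cavity dephases only one. Both results include the nonresonant values $U_l>U/2$, where $q$ is indefinite and the energy gives no control of the fluctuations.

\section{Fine-tuned interactions}
\label{FT}

The construction of $W$ does not cover the resonant values \eqref{res}. For two sites, the only such value is $U_l=U/2$. There $\hat H_0$ is constant, and the cancellation found in Ref.~\cite{RCN} is exact. For larger lattices we do not determine the growth law at resonance, but we can constrain it by a bound valid for all parameters. We restore $U$ in this section.

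With $\hat H=\hat H_0+\hat H_J$, Eq.~\eqref{ME} gives
\begin{equation}
\partial_t\langle\hat H\rangle=\frac\gamma2\Tr\big([\hat\Phi,\hat\rho][\hat\Phi,\hat H_J]\big).
\end{equation}
If $z$ is the largest coordination number, then $\|\hat H_J\|\leq zJN$ and $\|[\hat\Phi,\hat H_J]\|\leq2zJN$. The trace norm of $[\hat\Phi,\hat\rho]$ is at most $2\|[\hat\Phi,\sqrt{\hat\rho}]\|_2$. For an infinitesimal step, \eqref{ent} reads $\partial_tS\geq\gamma\|[\hat\Phi,\sqrt{\hat\rho}]\|_2^2$. Integrating with the Cauchy-Schwarz inequality and using $S\leq d\ln(N+1)$, we obtain
\begin{equation}
\label{energy}
|\langle\hat H_0\rangle_t-\langle\hat H_0\rangle_0|\leq2zJN\Big[1+\sqrt{\gamma t\,d\ln(N+1)}\Big].
\end{equation}

Now start from the Mott state at $U_l=KU/4$. Suppose that the sites spread with zero mean deviation and a common variance $\sigma^2$, and are correlated only through number conservation, i.e., $\langle\hat x_i\hat x_j\rangle=-\sigma^2/(K-1)$ for $i\neq j$. Then
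\begin{equation}
\langle\hat H_0\rangle_t-\langle\hat H_0\rangle_0=\frac{UK(K-2)}{4(K-1)}\,\sigma^2 .
\end{equation}
For $K>2$, Eq.~\eqref{energy} limits such a $\sigma^2$ to square-root growth. The linear law $\sigma^2=2zJ^2f^2t/\gamma$ of Ref.~\cite{RCN} violates this limit once $\sigma^2$ is of order $\ln N$, at fixed lattice, $\gamma/U$ and $Jf/U$. At large filling this happens far below the saturation value of order $f^2$. Any faster growth must come from collective fluctuations, for which the two terms of $\hat H_0$ nearly cancel.

\section{Conclusions}
\label{Conc}

We have analyzed the bad-cavity master equation for interacting lattice bosons while keeping all coherences and all orders in the hopping. Away from finitely many ratios $U_l/U$, the variance on every site grows as $t^{1/2}$ and the entropy as $\frac{K-1}{4}\ln t$, until a time of order $U^2f^2/(\gamma J^2)$. For $N\geq3BK^4$ and every $U_l$, the final state remembers only the expectation values of the lattice symmetries that preserve the sublattices.

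Both results have the same origin. The on-site interaction gives different bonds different transition frequencies, so one noise source can address them separately. Where frequencies coincide, the triangular structure of Eq.~\eqref{tri} prevents the atoms from becoming trapped in dark states.

Several questions remain open. Our constants depend on the lattice, so the results concern large filling at fixed $K$ and do not cover the limit $K\to\infty$ at fixed filling. We have not determined the prefactor of the $t^{1/2}$ law, nor which of the values \eqref{res} actually change the exponent. We also do not expect the threshold on $N$ to be optimal.

The natural experimental setting is an array of a few highly occupied wells, where \eqref{main1} could be tested by counting the atoms in any one well. The cavity must remain fast compared with the transition frequencies, which grow like $U\ell(t)$. Once it resolves them, Eq.~\eqref{ME} no longer applies, and cavity cooling can lead to a finite temperature \cite{Bezvershenko}.

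\begin{thebibliography}{99}

\bibitem{Klinder} J.~Klinder, H.~Ke{\ss}ler, M.~R.~Bakhtiari, M.~Thorwart, and A.~Hemmerich, Phys. Rev. Lett. \textbf{115}, 230403 (2015).

\bibitem{Landig} R.~Landig, L.~Hruby, N.~Dogra, M.~Landini, R.~Mottl, T.~Donner, and T.~Esslinger, Nature \textbf{532}, 476 (2016).

\bibitem{Poletti2012} D.~Poletti, J.-S.~Bernier, A.~Georges, and C.~Kollath, Phys. Rev. Lett. \textbf{109}, 045302 (2012).

\bibitem{Poletti2013} D.~Poletti, P.~Barmettler, A.~Georges, and C.~Kollath, Phys. Rev. Lett. \textbf{111}, 195301 (2013).

\bibitem{Bouganne} R.~Bouganne, M.~Bosch Aguilera, A.~Ghermaoui, J.~Beugnon, and F.~Gerbier, Nat. Phys. \textbf{16}, 21 (2020).

\bibitem{RCN} E.~I.~Rodr\'iguez Chiacchio and A.~Nunnenkamp, Phys. Rev. A \textbf{97}, 033618 (2018), arXiv:1712.01732.

\bibitem{Halati2025} C.-M.~Halati, A.~Sheikhan, G.~Morigi, and C.~Kollath, \emph{Controlling the dynamics of atomic correlations via the coupling to a dissipative cavity}, arXiv:2403.20096.

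\bibitem{Halati2020} C.-M.~Halati, A.~Sheikhan, and C.~Kollath, Phys. Rev. Research \textbf{2}, 043255 (2020), arXiv:2004.11807.

\bibitem{Halati2022} C.-M.~Halati, A.~Sheikhan, and C.~Kollath, Phys. Rev. Research \textbf{4}, L012015 (2022), arXiv:2102.02537.

\bibitem{Gargiulo} R.~Gargiulo, R.~Menta, V.~Giovannetti, and R.~Zeier, \emph{Obstructions to universality in globally controlled qubit graphs}, arXiv:2604.18699.

\bibitem{LiLu} B.~Li and J.~Lu, \emph{Quantum space-time Poincar\'e inequality for Lindblad dynamics}, arXiv:2406.09115.

\bibitem{CarlenLieb} E.~A.~Carlen and E.~H.~Lieb, J. Math. Phys. \textbf{55}, 042201 (2014).

\bibitem{Buca} B.~Bu\v{c}a and T.~Prosen, New J. Phys. \textbf{14}, 073007 (2012).

\bibitem{Albert} V.~V.~Albert and L.~Jiang, Phys. Rev. A \textbf{89}, 022118 (2014).

\bibitem{Hairer} M.~Hairer and J.~C.~Mattingly, Commun. Pure Appl. Math. \textbf{62}, 999 (2009).

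\bibitem{Cuneo} N.~Cuneo, J.-P.~Eckmann, and C.~Poquet, Nonlinearity \textbf{28}, 2397 (2015), arXiv:1411.0400.

\bibitem{Graf} G.~M.~Graf, Commun. Math. Phys. \textbf{132}, 73 (1990).

\bibitem{Yafaev} D.~Yafaev, Commun. Math. Phys. \textbf{154}, 523 (1993).

\bibitem{Cover} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory} (Wiley, New York, 1991).

\bibitem{Nash} J.~Nash, Am. J. Math. \textbf{80}, 931 (1958).

\bibitem{KT} M.~J.~Kastoryano and K.~Temme, \emph{Non-commutative Nash inequalities}, arXiv:1508.02522.

\bibitem{Bezvershenko} A.~V.~Bezvershenko, C.-M.~Halati, A.~Sheikhan, C.~Kollath, and A.~Rosch, Phys. Rev. Lett. \textbf{127}, 173606 (2021).

\end{thebibliography}

\end{document}
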